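\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Exact finite-size scaling exponents of the randomly layered XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional XY model with layered quenched disorder by rigorous methods. We define a Griffiths exponent $z$ at every temperature through negative moments of an end-to-end correlation, and set $\zeta=\max(1,z)$. The susceptibility of an infinitely tall sample of width $L_\parallel$ scales as $L_\parallel^{2+2/\zeta}$. The same exponent controls the perpendicular stiffness, which scales with the height as $L_\perp^{1-\zeta}$. Both laws are proved as upper bounds for all couplings and temperatures. The matching lower bounds are proved unconditionally when the strong layers are sufficiently strong. For general couplings, they follow from the property of thick clean slabs on which optimal fluctuation theory rests. The law $\chi\sim L_\parallel^2\exp(-a\sqrt{\ln L_\parallel})$, derived from that theory and used to interpret simulations, is therefore not the asymptotic one.
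\end{abstract}

\maketitle

\section{Introduction}

Defects that run through an entire sample alter a phase transition much more than point impurities do. In the McCoy-Wu model, line defects produce an infinite-randomness critical point and power-law Griffiths singularities \cite{MW,Fisher}. The effect of planar defects depends on the symmetry of the order parameter \cite{Vojta}. XY symmetry is the marginal case, because an isolated slab can develop quasi-long-range order but no magnetization.

Mohan, Goldbart, Narayanan, Toner, and Vojta \cite{Mohan} and Pekker, Refael, and Demler \cite{Pekker} predicted that a random stack of XY layers has a sliding phase. Its perpendicular stiffness should vanish as a nonuniversal power of the height. Hrahsheh and Vojta \cite{HV} found Monte Carlo evidence for this phase. They also reported agreement with the finite-size law for the susceptibility proposed in Ref.~\cite{Mohan}. Laflorencie \cite{Lafl} estimated the stiffness exponent for layered bosons. To our knowledge, the published work on these scaling laws is heuristic or numerical.

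Here we determine the exponents of the susceptibility and of the perpendicular stiffness, and we prove a scaling relation between them. The stiffness has the predicted form. The susceptibility does not, because it is dominated by correlations between different rare regions. It instead follows the power law proposed for the ordered Griffiths phase of the layered Heisenberg magnet \cite{MNV,HBV}.

Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:results} states the results. Section~\ref{sec:tools} develops the inequalities that we need. The upper and lower bounds are proved in Secs.~\ref{sec:upper} and \ref{sec:lower}. Section~\ref{sec:concl} discusses the consequences.

\section{Randomly layered XY model}
\label{sec:model}

Sites of the cubic lattice are written $x=(u,t)$, with in-plane position $u$ and layer index $t$. They carry spins $\mathbf S_x=(\cos\theta_x,\sin\theta_x)$ with energy
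\begin{equation}
H=-\sum_{\langle xy\rangle}J_{xy}\,\mathbf S_x\cdot\mathbf S_y .
\end{equation}
Vertical bonds have coupling $J^\perp>0$. Independently of the others, each layer is weak with probability $c\in(0,1)$ and strong otherwise. The corresponding in-plane couplings are $J_l>0$ and $J_u>J_l$. This is the model of Refs.~\cite{Mohan,HV}.

We write $G(x,y)=\langle\mathbf S_x\cdot\mathbf S_y\rangle$, and $G_V$ for the correlation in a region $V$ with open boundaries. The symbols $\E$ and $\PP$ refer to the disorder. The square $B_\ell=\{-\ell,\dots,\ell\}^2$ has half-width $\ell$, and the axis is the line $u=0$. Constants $C$ may change from line to line. Large lengths are rounded to integers without comment.

The sample is $B_L\times[0,L_\perp]$, with $L_\parallel=2L+1$. Its lateral boundaries may be open or periodic. With open top and bottom faces, we define
\begin{equation}
\chi=\lim_{L_\perp\to\infty}\frac{1}{TL_\parallel^2L_\perp}\sum_{x,y}\E\,G(x,y).
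\end{equation}
The limit exists by superadditivity. To define the stiffness, fix $\Theta\in(0,\pi/2]$, and hold the bottom spins at angle $0$ and the top spins at angle $\Theta$. If $Z_\Theta$ is the partition function, then
\begin{equation}
\Delta F=-T\ln(Z_\Theta/Z_0),\qquad \rho_\perp=\frac{2L_\perp\Delta F}{\Theta^2L_\parallel^2}.
\end{equation}

For an interval $I$ of layers and $w\ge1$, let $g_w(I)$ be the correlation between the lowest and highest axis sites of the open box $B_w\times I$. It increases with $w$. Let $\tau$ be the correlation across an isolated vertical bond. Removing bonds lowers correlations, so adjacent intervals satisfy
\begin{equation}
g_w(I\cup I')\ge\tau\,g_w(I)\,g_w(I'). \label{eq:super}
\end{equation}
Hence, for $s\ge0$, the limit
\begin{equation}
\lambda_w(s)=\lim_{n\to\infty}\frac1n\ln\E\,(\tau g_w[1,n])^{-s}
\end{equation}
exists and equals the infimum over $n$. Exchanging infima shows that $\lambda_w$ decreases to $\lambda=\lambda_\infty$. The function $\lambda$ is finite, convex, and nondecreasing, with $\lambda(0)=0$. We define
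\begin{equation}
1/z=\sup\{s\ge0:\lambda(s)=0\},\qquad \zeta=\max(1,z). \label{eq:z}
\end{equation}
This is analogous to the moment condition for the dynamical exponent of the random transverse-field Ising chain \cite{IR}. It accounts for arbitrary mixtures of weak and strong layers.

\section{Scaling laws}
\label{sec:results}

Optimal fluctuation theory \cite{Mohan,HV} starts from the following picture. Below the ordering temperature $T_u$ of the pure strong material, a thick strong slab has power-law correlations. Their exponent $\eta$ tends to zero as the thickness grows. Adding the susceptibilities of independent slabs then gives
\begin{equation}
\chi\sim L_\parallel^2\exp\big(-a\sqrt{\ln L_\parallel}\big), \label{eq:old}
\end{equation}
with $a>0$. A model of the slabs as springs in series gives $\rho_\perp\sim L_\perp^{1-z}$ for $z>1$.

Our first result requires no assumptions.

\begin{theorem}\label{th:upper}
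Let $0<\zeta'<\zeta$ and $\epsilon>0$. Then $\chi\le L_\parallel^{2+2/\zeta'}$ for large $L_\parallel$. If $L_\perp\to\infty$ with $L_\parallel\ge L_\perp^\epsilon$, then $\rho_\perp\le L_\perp^{1-\zeta'}$ with probability tending to one.
\end{theorem}

These exponents are exact in each of the following cases.
\begin{itemize}
\item[(I)] $J_u/T\ge K_0$, where the finite constant $K_0$ depends only on $c$ and $J^\perp/T$.
\item[(II)] The following holds at some temperature $T'>T$. For each $\eta>0$ there is a thickness $W$ such that, for large $\ell$, the pure strong slab $B_{2\ell}\times[1,W]$ has $G(x,y)\ge\ell^{-\eta}$ for all $x,y\in B_\ell\times[1,W]$.
\end{itemize}
Case (I) is a range of parameters. Case (II) is a precise form of the premise of optimal fluctuation theory. It concerns only the clean material and is expected for all $T<T_u$. We do not prove it here.

\begin{theorem}\label{th:main}
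In either case, $z<\infty$ and
\begin{equation}
\lim_{L_\parallel\to\infty}\frac{\ln\chi}{\ln L_\parallel}=2+\frac2\zeta . \label{eq:chi}
\end{equation}
If $L_\perp\to\infty$ with $L_\parallel\ge L_\perp^{\zeta/2+\epsilon}$ for some $\epsilon>0$, then
\begin{equation}
\frac{\ln\rho_\perp}{\ln L_\perp}\to1-\zeta\quad\text{in probability.} \label{eq:rho}
\end{equation}
\end{theorem}

Since $z$ is finite, Eq.~(\ref{eq:old}) is asymptotically too small by a positive power of $L_\parallel$.

To estimate $z$, define $1/\xi_l=-\lim n^{-1}\ln g_\infty[1,n]$ in the pure weak material. Keeping only the all-weak sequence gives $\lambda(s)\ge s/\xi_l-\ln(1/c)$, so
\begin{equation}
z\ge\frac{1}{\xi_l\ln(1/c)}. \label{eq:explicit}
\end{equation}
The proof below gives equality in case (I) as a by-product. Iterating the bound $G(x,y)\le\sum_v J_{xv}G(v,y)/2T$ for $x\neq y$ \cite{AS} yields $\cosh(1/\xi_l)\ge(T-2J_l)/J^\perp$. Thus case (I) includes arbitrarily large $z$ at every concentration.

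The simulations of Ref.~\cite{HV} used $J_u=1$, $J_l=1/4$, and $c=0.8$, and the quoted $T_u$ corresponds to $J^\perp=1$. For these values, Eq.~(\ref{eq:explicit}) gives $z>1$ whenever $T>1.525$.

\section{Correlation inequalities}
\label{sec:tools}

\subsection{Known results}

A \emph{network} is an XY ferromagnet on a finite graph, with reduced couplings $K=J/T$. We use the following facts.

(a) For integer vectors $m$, the functions $\cos(m\cdot\theta)$ have nonnegative means and covariances \cite{Ginibre}. Their means therefore increase when couplings are raised, sites and bonds are added, or sites are merged. A network obtained from another by these operations is said to \emph{contain} it.

(b) Inserting phase shifts in the bonds cannot raise $|\langle e^{im\cdot\theta}\rangle|$ above its unshifted value \cite{MMP}. Differentiation then shows that $\Delta F$ increases with every coupling.

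(c) Suppose that all external fields have nonnegative components. Monomials in the spin components then have nonnegative means. Monomials in the same component are positively correlated, while monomials in different components are negatively correlated \cite{KPV}. At zero field,
$\langle S_x^1S_y^1\rangle\ge\langle S_x^1(S_v^1)^2S_y^1\rangle\ge\langle S_x^1S_v^1\rangle\langle S_v^1S_y^1\rangle$. Hence
\begin{equation}
G(x,y)\ge\tfrac12G(x,v)G(v,y). \label{eq:three}
\end{equation}

(d) Let $x\in V$ and $y\notin V$, and let $\partial V$ be the sites of $V$ that have a neighbor outside $V$. The Lieb-Rivasseau inequality \cite{LR,vEL} states that
\begin{equation}
G(x,y)\le\sum_{v\in\partial V}G_V(x,v)G(v,y). \label{eq:LR}
\end{equation}

(e) Suppose that a region of the square lattice is symmetric under an axial or diagonal reflection $y\mapsto\bar y$. Then $G(x,y)\ge G(x,\bar y)$ for $x,y$ on the same side \cite{MMS,vEL}.

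(f) Place identical networks on the sites of a torus with even sides. Join $N$ corresponding sites of neighboring copies by bonds whose coupling depends only on the direction. Further translation-invariant bonds between corresponding sites are allowed. Let $\mathbf M_i$ be the average of the $N$ spins in copy $i$. Gaussian domination \cite{FSS} gives
\begin{equation}
\langle\mathbf M_i\cdot\mathbf M_j\rangle\ge\langle\mathbf M_i^2\rangle-\mathcal R_{ij}/N. \label{eq:IR}
\end{equation}
Here $\mathcal R_{ij}$ is the effective resistance of the torus, with the reduced couplings as conductances.

\subsection{Links and chains}

A \emph{link} is a network with two distinguished ends. Its \emph{strength} is the correlation between them. Strengths multiply when links are joined in series. Relative to the uniform measure, the angle between the ends has density
\begin{equation}
p(\phi)=1+2\sum_{k\ge1}p_k\cos k\phi,\qquad p_k\ge0,
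\end{equation}
where $p_1$ is the strength. Our links are built from the lattice couplings. Conditioning on all spins except one end therefore gives $p\le A=\exp[(8J_u+4J^\perp)/T]$.

\begin{lemma}\label{lem:link}
(i) Join disjoint networks $Q$ and $Q'$ by $N$ links of strength at least $g$, with ends $u_i\in Q$ and $v_i\in Q'$. For $x\in Q$ and $y\in Q'$,
\begin{equation}
G(x,y)\ge\frac{\min(g,1/N)}{3A}\sum_iG_Q(x,u_i)G_{Q'}(v_i,y). \label{eq:amp}
\end{equation}
(ii) Let $q\ge1$ be an integer. Replacing a link of strength at least $g$ by one bond with $K\le g^q/A$ raises any two-point correlation of the rest of the network by at most $K^{q+1}$.
\end{lemma}

\begin{proof}
Attaching a link at sites $u,v$ increases $G(x,y)$ by
\begin{equation}
\frac{2}{\langle p\rangle}\sum_{k\ge1}p_k\Gamma_k,\qquad
\Gamma_k=\mathrm{Cov}\big(\cos(\theta_x-\theta_y),\cos k(\theta_u-\theta_v)\big). \label{eq:incr}
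\end{equation}
The averages are taken before the link is attached. By (a), $0\le\Gamma_k\le1$ and $1\le\langle p\rangle\le A$.

For (i), attach the links one at a time, and let $G$ be the final value of $G(x,y)$. Expanding the product of cosines and using (a) gives, at step $i$,
\[
\Gamma_1\ge\tfrac12G_Q(x,u_i)G_{Q'}(v_i,y)-G .
\]
Each increment is at least $2\min(g,1/N)\Gamma_1/A$. Summing the increments and solving for $G$ proves Eq.~(\ref{eq:amp}).

For (ii), we first show that $p_k\ge p_1^{k^2}$. The argument is the XY counterpart of an inequality of Regev and Stephens-Davidowitz \cite{RSD}. Following Ginibre, write the angles of two independent copies of the link as $\alpha\pm\alpha'$. Their joint weight is proportional to $\exp(2\sum K\cos\nabla\alpha\cos\nabla\alpha')$. This is a positive semidefinite kernel, so it defines a scalar product. The functions $e_m=e^{im(\alpha_u-\alpha_v)}$ satisfy $(e_m,e_m)=p_m$ and $(e_{k+1},e_{k-1})=p_1p_k$, where $p_0=1$. The Cauchy-Schwarz inequality gives $p_{k+1}p_{k-1}\ge p_1^2p_k^2$, and the claim follows by induction.

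The $k$th coefficient of a single bond is the Bessel function ratio $\mathrm I_k(K)/\mathrm I_0(K)\le(K/2)^k$. For $k\le q$, this is at most $g^{k^2}/A\le p_k/A$. Thus the first $q$ terms of Eq.~(\ref{eq:incr}) are no larger for the bond than for the link. The remaining terms for the bond add up to at most $K^{q+1}$.
\end{proof}

Part (ii) allows us to make a random chain uniform, so that reflection positivity applies. Let $Q$ be a network with a set of \emph{terminals}, any two of which have correlation at least $\gamma$. A \emph{node} consists of two copies of $Q$ with corresponding terminals merged.

\begin{lemma}\label{lem:chain}
Take identical nodes $0,\dots,n$, and select the same $N$ terminals in each. Join corresponding selected terminals of consecutive nodes by links of strength at least $g$. Suppose that, for an integer $q\ge2$,
\begin{equation}
N\ge36A\,(n/\gamma)^{1+2/q}g^{-q}. \label{eq:N}
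\end{equation}
Then any terminal of node $0$ and any terminal of node $n$ have correlation at least $\gamma^3/16$.
\end{lemma}

\begin{proof}
Set $K=g^q(\gamma/n)^{2/q}/12A$. By discarding links, we may assume $2n/K\gamma\le N\le3n/K\gamma$. Replace all links by bonds of coupling $K$. By Lemma~\ref{lem:link}(ii), correlations rise by at most $nNK^{q+1}\le\gamma/4$.

The new network contains a ring of $2n$ copies of $Q$ with bonds $K/2$. Indeed, folding the ring merges the terminals of copies $i$ and $-i$. Opposite points of the ring have resistance $n/K$, so Eq.~(\ref{eq:IR}) gives $\langle\mathbf M_0\cdot\mathbf M_n\rangle\ge\gamma-n/KN\ge\gamma/2$. In the original network, some pair of end terminals therefore has correlation at least $\gamma/4$. Two applications of Eq.~(\ref{eq:three}) complete the proof.
\end{proof}

\section{Barriers and upper bounds}
\label{sec:upper}

For the box $V=B_R\times[1,n]$, define the transmission
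\begin{equation}
\varphi=\sum_{v\in\text{top or sides of }V}G_V((0,1),v).
\end{equation}
A small $\varphi$ decouples the sample through Eq.~(\ref{eq:LR}). A small axis correlation need not do so, because the window may contain a slab with long in-plane correlations. The next lemma shows that such windows do not affect the exponent.

\begin{lemma}\label{lem:barrier}
Let $s>1/z$ and $\epsilon>0$. For large $X$, there are $n\le C\ln X$ and $R\le X^\epsilon$ such that $\PP(\varphi\le1/X)\ge X^{-s}$.
\end{lemma}

\begin{proof}
Choose $\sigma\in(1/z,s)$ at which $\lambda$ is differentiable. Both $\lambda=\lambda(\sigma)$ and $\mu=\lambda'(\sigma)$ are positive. Let $R=e^{\alpha n}$, where $0<2\sigma\alpha<\lambda$. Given $0<\delta<\sigma\alpha/2$, fix $w$ such that
\begin{equation}
\E\,g_w[1,m]^{-\sigma}\le Ce^{(\lambda+\delta)m}\quad\text{for all }m. \label{eq:mom}
\end{equation}
With $U=B_R\cap(2w+1)\mathbb Z^2$, put
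\[
\kappa=\sum_{v\in U}G_{B_{2R}\times[1,n]}((0,1),(v,n)).
\]

\emph{Step 1: a lower bound on $\E\kappa^{-\sigma}$.}
Stack $2k+1$ windows of $n$ layers. In each odd window, keep the box of half-width $3R$. In each even window, keep the disjoint columns of half-width $w$ centered on $U$. Attach every column to the adjacent boxes by one vertical bond at each end. These columns are links of strength $\tau^2g_w$. Set $g'=\min(\tau^2g_w,1/|U|)$.

Let $\Sigma_j$ be the sum of the correlations from the lowest axis site to the sites of $U$ at the top of the $j$th odd window. For $u\in U$, the set $U-u$ contains a closed quadrant of $U$. Reflection symmetry and Eq.~(\ref{eq:amp}) therefore give
\[
\Sigma_{j+1}\ge g'_j\kappa_{j+1}\Sigma_j/12A .
\]
By Eq.~(\ref{eq:three}), the end-to-end axis correlation is at least $\Sigma_{k+1}$ times a positive constant independent of $k$. The windows are independent. Taking negative moments and letting $k\to\infty$ yields
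\[
e^{2\lambda n}\le(12A)^\sigma\,\E g'^{-\sigma}\,\E\kappa^{-\sigma}.
\]
Equation~(\ref{eq:mom}) and the choice of $\alpha$ give $\E g'^{-\sigma}\le Ce^{(\lambda+\delta)n}$. Hence
\begin{equation}
\E\kappa^{-\sigma}\ge e^{(\lambda-\delta)n}/C. \label{eq:kappa}
\end{equation}

\emph{Step 2: long in-plane correlations do not contribute.}
Call the window \emph{tame} if there is an $\ell$ with $1\le\ell\le R/n^2$ such that
\[
\sum_{v\in\partial B_\ell\times[1,n]}G_{B_\ell\times[1,n]}((0,t),v)\le\tfrac12\quad\text{for all }t.
\]
If it is not tame, summing over $\ell$ produces layers $t,t'$ with
\[
\sum_{v\in B_{R/n^2}}G_{B_{2R}\times[1,n]}((0,t),(v,t'))\ge R/4n^4 .
\]
Translating the small boxes exchanges the roles of the two sites, so we may take $t\le t'$. Use Eq.~(\ref{eq:three}) to move $v$ to the nearest point of $U$ and to extend the connection to both faces. This gives
\[
\kappa\ge\frac{R}{Cn^4}\min_{t\le t'}g_w[1,t]\,g_w[t',n].
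\]
By Eqs.~(\ref{eq:super}) and (\ref{eq:mom}), windows that are not tame contribute at most $Cn^{2+4\sigma}e^{(\lambda+\delta-\sigma\alpha)n}$ to $\E\kappa^{-\sigma}$. This is negligible compared with Eq.~(\ref{eq:kappa}).

In a tame window, we can iterate Eq.~(\ref{eq:LR}) at least $n^2-1$ times before reaching the sides of $V$. The sides thus contribute at most $8Rn\,2^{1-n^2}$ to $\varphi$. For large $n$, this is smaller than $\tau^n\le\kappa$. The top contributes at most $C\kappa$ by Eq.~(\ref{eq:three}). Therefore $\varphi\le C\kappa$ in tame windows. Since $\varphi$ does not depend on $w$ and $\delta$ is arbitrary,
\begin{equation}
\E\varphi^{-\sigma}\ge e^{(\lambda-o(1))n}. \label{eq:phimom}
\end{equation}

\emph{Step 3: tuning the transmission.}
Since $\varphi\ge g_R[1,n]$, we have $\E\varphi^{-\sigma'}\le e^{(\lambda(\sigma')+o(1))n}$ for every $\sigma'\ge0$. Apply Markov's inequality with $\sigma'$ slightly above and slightly below $\sigma$. For fixed $\delta'>0$, the event $|\mu+n^{-1}\ln\varphi|>\delta'$ then contributes negligibly to Eq.~(\ref{eq:phimom}). As $\lambda>0$, it follows that
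\[
\PP\big(\varphi\le e^{-(\mu-\delta')n}\big)\ge e^{-\sigma(\mu+\delta')n}
\]
for large $n$. Take $n=\lceil\ln X/(\mu-\delta')\rceil$, with $\delta'$ and $\alpha$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
An imaginary rotation linear in the height \cite{McB} gives $G\le\exp(-d/CL_\parallel^2)$ at vertical distance $d$. Hence $\chi\le CL_\parallel^4$. Spreading the twist uniformly and using Jensen's inequality gives $\rho_\perp\le J^\perp$. This settles the case $z\le1$.

Now let $z>1$ and $s>1/z$. Take $X=2L_\parallel^2$ in Lemma~\ref{lem:barrier}, with $R\ll L$, and call a window with $\varphi\le1/X$ a barrier. Let $x$ lie below a barrier and $y$ above it. Let $V'$ consist of the barrier and everything above it. For $u$ in the lowest layer of $V'$, Eq.~(\ref{eq:LR}) gives $G_{V'}(u,y)\le\varphi$. Truncating the box at an open lateral boundary only improves this bound. A second use of Eq.~(\ref{eq:LR}) gives
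\begin{equation}
G(x,y)\le\sum_uG_{V'}(y,u)G(u,x)\le\tfrac12\max_uG(u,x). \label{eq:halve}
\end{equation}
Iterate this over windows separated by one spare layer. They are independent, so
\begin{equation}
\E G(x,y)\le C\exp\big(-d/CL_\parallel^{2s}\ln L_\parallel\big). \label{eq:decay}
\end{equation}
Summation gives $\chi\le CL_\parallel^{2+2s}\ln L_\parallel$, as required.

For the stiffness, choose $\zeta'<\zeta''<1/s<z$ and $X=L_\perp^{\zeta''}$, again with $R\ll L$. With probability tending to one, the sample contains a window with $\varphi\le1/X$. Freeze all spins below it at angle $0$ and all spins above it at angle $\Theta$. By (b), this increases $\Delta F$. The torque is now
\[
\partial_\Theta\Delta F=J^\perp\sum_u\langle\sin\theta_u\rangle,
\]
where $u$ runs over the lowest layer of the window. By (c), each term increases if we remove all fields along the first spin direction and raise the top field along the second direction to $J^\perp$. The term then equals the correlation of $u$ with one extra spin coupled to the top layer. By Eq.~(\ref{eq:LR}), this is at most $\varphi$. Integrating over the twist gives $\Delta F\le\Theta J^\perp L_\parallel^2/X$.
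\end{proof}

\section{Bridges and lower bounds}
\label{sec:lower}

We now assume (I) or (II). We first find nodes inside the random stack and then use them to bridge the weak regions.

\subsection{Plates}

A \emph{plate} with parameters $(Y,\gamma)$ at size $\ell$ is an interval of layers, one of which is marked. Its couplings must split as $J=J'+J''$, with both parts nonnegative and invariant under in-plane translations, such that:
\begin{itemize}
\item Within half-width $13\ell$, the part $J'$ contains a node with parameter $\gamma$. Its terminals are the sites $B_\ell$ of the marked layer.
\item Within half-width $Y$, the part $J''$ contains two disjoint links of strength at least $1/Y$. They join the axis site of the marked layer to the lowest and highest axis sites of the plate.
\end{itemize}
In each family below, the splitting is independent of $\ell$, and all plates have the same node at a given $\ell$. Note that $N$ disjoint translates of a link of half-width $w$ fit between nodes of size $\ell=3w\sqrt N$.

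\begin{lemma}\label{lem:plates}
(i) \emph{Thin plates.} There is a $b$ such that any $b$ consecutive strong layers form a plate at every size, with $Y\le C$ and $\gamma\ge1/C\ell$. In case (I), $b=1$.

(ii) \emph{Thick plates.} Let $\delta>0$ and let $L$ be large. An interval of a suitable length, at most $L^\delta$, is with probability at least $L^{-\delta}$ a plate at all sizes $L^\delta\le\ell\le L$, with $Y=1/\gamma=L^\delta$.
\end{lemma}

We record a consequence of part (i), which is also used to prove part (ii). Suppose that $n$ links of half-width $w$ and strength at least $g$ join successive thin plates. For $q=4$, condition (\ref{eq:N}) holds at size $\ell=Cn^3w^4g^{-8}$. The first and last plates are thus joined by a link with
\begin{equation}
\text{half-width and inverse strength at most }C(nw/g)^{24}. \label{eq:thin}
\end{equation}

\begin{proof}
In case (II), take $2W+1$ strong layers and mark the middle one. Set $J'=(T/T')J$. The two copies of $Q$ are the slabs above and below the marked layer, together with their vertical bonds to the terminals. The links in $J''$ are straight lines. Choosing $\eta=1$ gives (i), and $\eta=\delta/2$ gives (ii).

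We turn to case (I). For (i), we follow the argument of Ref.~\cite{vEL} in finite volume. Above the Kosterlitz-Thouless coupling, correlations in a single layer do not decay exponentially \cite{FS,vEL}. Equation~(\ref{eq:LR}) then forces $\sum_{v\in\partial B_m}G_{B_m}(0,v)\ge1$ for every $m$. Some $v=(m,v_2)$ therefore has $G_{B_m}(0,v)\ge1/8m$.

Let $u_1\ge u_2\ge0$ and $u_1+u_2=m$. Reflect $v$ to $(m,0)$, and then reflect diagonally to $u$. Before each reflection, enlarge the region by its mirror image. Fact (e) gives $G_{B_{3m}}(0,u)\ge1/8m$. Thus any two sites of $B_\ell$ have correlation at least $1/32\ell$ in $B_{13\ell}$. Splitting a strong layer into two copies of half the coupling proves (i). We take $K_0$ large enough that this remains valid when all couplings are divided by $12$.

For (ii), put
\[
h=\lceil\ln^2L\rceil,\qquad D=\Big\lceil\frac{3\ln h}{|\ln c|}\Big\rceil,\qquad W=\Big\lfloor\frac{\ln h}{2|\ln(1-c)|}\Big\rfloor .
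\]
Take $h$ consecutive periods of $4hD$ layers each. With probability tending to one, they contain no $D$ consecutive weak layers, and the first half of each period contains a run of $W$ strong layers. Choose one such run per period. Divide the space between successive runs into $h$ nearly equal parts, and choose one strong layer in each part. Delete the in-plane bonds of all unchosen layers.

Successive chosen layers are at most $12D$ apart. The result therefore contains a nonrandom stack $\mathcal S$, in which the runs and single layers are joined by vertical chains of exactly $12D$ bonds. Let $\mathcal S'$ be $\mathcal S$ with all couplings divided by $12$. Call the lowest layers of its $h$ runs the base layers.

We claim that the axis sites of any two base layers have correlation at least $2^{-7}$ in $\mathcal S'$, within half-width $h^C$. Reserve two thirds of the couplings within each run for a node. By Eq.~(\ref{eq:thin}), the rest provides links between successive base layers, with half-width and inverse strength at most $h^{C_1}$. The claim follows from Lemma~\ref{lem:chain} with $q=2$, provided that the runs contain nodes with $\gamma=1/2$ at size $\ell=h^{C_2}$. The exponents $C_1$ and $C_2$ depend only on $c$ and $J^\perp/T$.

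To construct these nodes, take a $4\ell\times4\ell\times(2W-2)$ torus with couplings $J_u/288$ and $J^\perp/288$. Folding it onto $B_\ell\times[1,W]$ multiplies couplings by at most $8$, so two copies fit into the reserved part. The Fourier sum for the resistance of this torus gives
\[
\mathcal R\le\frac{CT}{J_u}\Big[1+\ln\Big(1+\frac{J_u}{J^\perp}\Big)+\frac{\ln\ell}{W}\Big]+\frac{CTW}{J^\perp\ell^2},
\]
with an absolute constant $C$. The term $\ln\ell/W$ comes from modes with zero vertical momentum, and the last term from modes with zero in-plane momentum. The ratio $\ln\ell/W$ is bounded independently of $J_u$. Hence $\mathcal R\le1/2$ when $K_0$ and then $L$ are large. Equation~(\ref{eq:IR}) with $N=1$ gives $\gamma\ge1/2$ and proves the claim.

Finally, let $L^\delta\le\ell\le L$, and give $\mathcal S'$ a periodic $4\ell\times4\ell$ cross section. Regard its vertical lines as the identical networks in (f), and average over the $h$ base layers. The claim and Eq.~(\ref{eq:IR}) give
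\[
\langle\mathbf M_u\cdot\mathbf M_v\rangle\ge2^{-7}-C\ln L/h\ge2^{-8}.
\]
By Eq.~(\ref{eq:three}), any two sites of the first base layer have correlation at least $2^{-24}$. We mark that layer. Folding the cross section onto $B_\ell$ produces a nonrandom network $Q$ that uses at most one third of the original couplings. Take $J'=2J/3$. Equation~(\ref{eq:thin}), applied to $J''=J/3$, supplies the two links with $Y\le h^C\le L^\delta$.
\end{proof}

\subsection{Resistance of an interval}

Define the resistance of an interval by
\begin{equation}
r(I)=\min_{w\ge1}w^2/g_w(I).
\end{equation}
Up to a constant, it is the cross section needed to fit parallel links of total strength one. The definition of $z$ gives only subexponential moment bounds. We now improve them to polynomial bounds.

\begin{lemma}\label{lem:res}
We have $z<\infty$. For each $s<1/z$ there is a $C$ such that $\E\,r[1,h]^s\le Ch^C$ for all $h$. In case (I), equality holds in Eq.~(\ref{eq:explicit}).
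\end{lemma}

\begin{proof}
Divide the layers $1,2,\dots$ into blocks of length $b$, and use the all-strong blocks as thin plates. The stretches preceding successive plates are independent and identically distributed. Their lengths have exponential tails. Fix $w$, and let $X_i$ be the maximum of $1/g_w$ over the initial segments of stretch $i$. Set $X_i=1$ if the stretch is empty.

Suppose first that $\E X_1^{s'}<\infty$ for some $s'>s$. Fix a large integer $k$. Order the first $h+k$ variables as $X_{(1)}\ge X_{(2)}\ge\cdots$, and put $\Pi=X_{(1)}\cdots X_{(k+1)}$. Since $\sum_{j\le k}1/j>\ln k$, there is a $j\le k$ with
\[
j\ln X_{(j)}\le\ln\Pi/\ln k .
\]
To connect the ends of $[1,h]$, cross its first and last stretches directly, as well as the $j-1$ worst of the others. This costs a factor of at most $C\Pi$. The remaining stretches have $X_i\le X_{(j)}$ and form at most $j$ chains. Cross these chains using Eq.~(\ref{eq:thin}). We obtain
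\[
r[1,h]\le C\,\Pi\,(hX_{(j)})^{72j}\le Ch^{72k}\,\Pi^{1+72/\ln k}.
\]
Summing over the possible indices gives $\E\Pi^{s'}\le[(h+k)\E X_1^{s'}]^{k+1}$. For large $k$, this proves the polynomial bound. Since $1/g_\infty\le r$, it also gives $\lambda(s)=0$.

It remains to check the moment assumption. It holds for small $s'>0$, because $g_w[1,n]\ge\tau^n$. Thus $z<\infty$. For $s'<s''<1/z$, H\"older's inequality gives
\[
\E X_1^{s'}\le1+C\sum_n\big(\E g_w[1,n]^{-s''}\big)^{s'/s''}e^{-n(1-s'/s'')/C}.
\]
The constant does not depend on $w$. The sum converges for large $w$, because $\lambda_w(s'')\to0$.

In case (I), the stretches consist of weak layers only. The moment is then finite for large $w$ whenever $ce^{s'/\xi_l}<1$. This proves the reverse of inequality (\ref{eq:explicit}).
\end{proof}

\subsection{Adding resistances in series}

A single use of Lemma~\ref{lem:chain} would treat every gap between plates as the worst one. To make their resistances add, we apply it on a bounded number of scales.

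\begin{lemma}\label{lem:bridge}
Let $0<s<1/\zeta$ and $\epsilon>0$. As $L\to\infty$, uniformly for $L^\epsilon\le d\le L^{2s}$, the following holds with probability tending to one:
\[
G_{B_L\times[0,d]}((u,0),(v,d))\ge L^{-\epsilon}\qquad\text{for all }u,v\in B_{L/13}.
\]
\end{lemma}

\begin{proof}
Choose $s<s'<1/\zeta$, and decrease $\epsilon$ so that $(2-\epsilon)s'>2s$. We will take integers $k,q$ large and then $\delta$ small. Constants in exponents do not depend on $\delta$. Put $Y=L^\delta$ and $\Lambda=L^{(2-\epsilon)/k}$.

\emph{Step 1: the environment.}
A \emph{station} consists of $2k+1$ consecutive thick plates, labeled $0,1,\dots,k,\dots,1,0$. Divide $[0,d]$ into intervals of length $h=Y^{2k+3}$. By Lemma~\ref{lem:plates}, each contains a station except with probability $e^{-Y/C}$. Choose one station in every second interval.

Let $r_i$ be the resistances of the gaps between the chosen stations. These gaps have length at most $3h$. Since $s'<1$, the quantity $(\sum_ir_i)^{s'}$ is at most the sum of $r(I)^{s'}$ over all intervals $I\subset[0,d]$ of length at most $3h$. By Lemma~\ref{lem:res}, the latter sum has mean at most $Cdh^C$. For small $\delta$, Markov's inequality gives
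\begin{equation}
\sum_ir_i\le L^{2-\epsilon}=\Lambda^k \label{eq:total}
\end{equation}
with probability tending to one. In the same way, the two gaps at the ends of $[0,d]$ have resistance at most $h^C$. The rest of the proof is deterministic.

\emph{Step 2: a single gap.}
Consider a gap with resistance $r=w^2/g_w$. The nodes of the two adjacent plates are joined by a link of half-width at most $wY$ and strength at least $\tau^2g_w/Y^2$. Apply Eq.~(\ref{eq:amp}) to $\lceil1/g_w\rceil$ translates of this link. We obtain a link between the axis sites of these nodes with
\begin{equation}
\text{half-width}\le CY\sqrt r,\qquad\text{strength}\ge1/CY^4. \label{eq:single}
\end{equation}

\emph{Step 3: induction.}
Set
\[
\ell_0=CY\Lambda^{1/2},\qquad \ell_{j+1}=CY^{Ckq}\Lambda^{1/2+1/q}\,\ell_j .
\]
Choose $k,q$ large and then $\delta$ small, so that $\ell_k\le L^{1-\epsilon/4}$. All node sizes used here then lie in the range allowed by Lemma~\ref{lem:plates}(ii).

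We claim the following for $0\le j\le k$. Suppose that the gaps between two stations have total resistance at most $\Lambda^j$. Then the upper $j$-node of the lower station and the lower $j$-node of the upper station are joined by a link of half-width $\ell_j$ and strength at least $1/CY^4$. This link uses only nodes with labels at most $j$, and nothing beyond its two end nodes.

For $j=0$ there is only one gap, since $r_i\ge1$, and Eq.~(\ref{eq:single}) applies. Now let the total be at most $\Lambda^{j+1}$. Starting from single gaps, merge neighboring groups as long as the merged resistance does not exceed $\Lambda^j$. At the end, any two neighboring groups have total resistance above $\Lambda^j$. There are therefore $n\le2\Lambda+1$ groups.

Each group either has resistance at most $\Lambda^j$ or is a single gap with resistance at most $\Lambda^{j+1}$. The induction hypothesis or Eq.~(\ref{eq:single}) bridges it within half-width $\ell_j$. In each station that bounds a group, select the upper $(j+1)$-node, except that in the last station we select the lower one. These nodes have not been used. Extend the links to them through the parts $J''$ of the intervening plates. The extended links are disjoint and have strength at least $1/CY^{Ck}$.

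Lemma~\ref{lem:chain} now applies with $N=C\Lambda^{1+2/q}Y^{Ckq}$ translates. It gives strength at least $1/16Y^3$ within half-width $C\sqrt N\ell_j\le\ell_{j+1}$. This proves the claim.

\emph{Step 4: the endpoints.}
By Eq.~(\ref{eq:total}), the claim with $j=k$ connects the central nodes of the first and last stations. Connect $(u,0)$ and $(v,d)$ vertically to these nodes through the end gaps. Then move to the axis using the same plates at size $L/13$. Equation~(\ref{eq:three}) combines these connections without requiring them to be disjoint. The resulting correlation is at least $L^{-C\delta}$, which exceeds $L^{-\epsilon}$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Finiteness of $z$ was shown in Lemma~\ref{lem:res}. Summing Lemma~\ref{lem:bridge} over $u$, $v$, and $d$, and using (a), gives $\chi\ge L^{2+2s-\epsilon}/C$ for every $s<1/\zeta$ and every small $\epsilon>0$. Together with Theorem~\ref{th:upper}, this proves Eq.~(\ref{eq:chi}).

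For the stiffness, take $s$ close to $1/\zeta$ and put $\ell=\lceil L_\perp^{1/2s}\rceil\ll L_\parallel$. The sample contains at least $L_\parallel^2/C\ell^2$ disjoint identical columns of half-width $\ell$. Remove all other bonds, and release all boundary spins except the two axis spins of each column. By (b), this lowers $\Delta F$.

Each column is now a link. For any fixed $\epsilon'>0$, Lemma~\ref{lem:bridge} gives $p_1\ge\ell^{-\epsilon'}$ with probability tending to one. Since all $p_k$ are nonnegative, each column contributes
\[
-T\ln\frac{p(\Theta)}{p(0)}\ge\frac{2T}{A}\,p_1(1-\cos\Theta).
\]
Thus $\Delta F\ge L_\parallel^2\ell^{-2-\epsilon'}/C$. Letting $s\to1/\zeta$ and $\epsilon'\to0$, and using Theorem~\ref{th:upper}, proves Eq.~(\ref{eq:rho}).
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that the exponent (\ref{eq:z}) governs both the susceptibility and the perpendicular stiffness of the randomly layered XY model. Equation~(\ref{eq:decay}) and Lemma~\ref{lem:bridge} explain why. A sample of width $L_\parallel$ breaks into coherent segments of height $L_\parallel^{2/\zeta+o(1)}$, and the susceptibility scales as the volume of one segment. For $z\le1$, this reproduces the exponent $4$ of a clean ordered cylinder \cite{FP}. For $z>1$, rare barriers shorten the segments, and the exponent lies strictly between $2$ and $4$.

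Equation~(\ref{eq:old}) neglects the coherence between slabs. It may still describe an intermediate range of sizes, such as the range $L_\parallel\le100$ of Ref.~\cite{HV}. At large sizes, the XY stack obeys the law expected for the ordered Heisenberg stack \cite{MNV,HBV}, even though their isolated slabs behave very differently.

Theorem~\ref{th:main} is unconditional in case (I). For the particular couplings of Ref.~\cite{HV}, only the upper bounds are unconditional, and the lower bounds rest on (II). We have determined exponents at a fixed twist angle, but not amplitudes or logarithmic corrections. The behavior of $z$ as $T\to T_u$ is also outside our analysis.

The results bear on simulations and on experiments with multilayers or stacked atomic gases. The anomalous elastic exponent can be obtained from the width dependence of the susceptibility, or of the zero-momentum occupation, without imposing a twist. A direct measurement requires samples of the right shape. In a cube with $z>2$, combining Eq.~(\ref{eq:halve}) with the torque bound applied to the whole sample gives $\Delta F\le\exp(-L_\perp^{a})$ with high probability, for every $a<1-2/z$. Large cubes therefore cannot display the power law when $z>2$, and wider samples are needed.

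\end{document}
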